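\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Amax}{A_\mathrm{max}}
\newcommand{\sigmaP}{\sigma_\mathrm{p}}
\newcommand{\sigmaEss}{\sigma_\mathrm{ess}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

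\title[Generalised eigenvectors of complex Jacobi matrices]
{A short proof of \'Swiderski's bounds for generalised eigenvectors of complex Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complex Jacobi matrix, generalised eigenvectors, Tur\'an determinants, Wronskian}
\subjclass[2020]{Primary: 47B36.}

\begin{document}

\begin{abstract}
We give a short proof of \'Swiderski's uniform two-sided bounds for generalised eigenvectors of complex
Jacobi matrices whose transfer matrices have finite twisted variation. Both bounds come from a single
inequality for the Wronskian of a solution and its shifted complex conjugate, taken at an index where
the weighted solution is largest. Two hypotheses of the original theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $(a_n : n \in \NN_0)$ and $(b_n : n \in \NN_0)$ be complex sequences, the first of which has no zero
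terms. They determine the \emph{Jacobi matrix}
\[
	\calA =
	\begin{pmatrix}
		b_0 & a_0 & 0 & \ldots \\
		a_0 & b_1 & a_1 & \ldots \\
		0 & a_1 & b_2 & \\
		\vdots & \vdots & & \ddots
	\end{pmatrix}.
\]
Two operators in $\ell^2(\NN_0)$ act by this matrix. The maximal one, $\Amax$, is defined on all
$x \in \ell^2(\NN_0)$ with $\calA x \in \ell^2(\NN_0)$. The minimal one, $A$, is the closure of its
restriction to finitely supported sequences. One says that $\calA$ is \emph{proper} when the two coincide,
and \emph{improper} when they do not. The general theory can be found in \cite{Beckermann2001}.

Properness and the location of the spectrum can often be read off from the size of solutions of the
eigenvalue equation. For real matrices with $a_n \to \infty$, Clark \cite{Clark1996} obtained two-sided
bounds on these solutions under conditions of bounded variation. \'Swiderski and Trojan \cite{periodicI}
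extended them to periodic modulations by means of shifted Tur\'an determinants, a tool used earlier in
\cite{Geronimo1991}. The block case is treated in \cite{block2018}. For approaches based on diagonalisation
and on theorems of Levinson type, see \cite{slowly, essential}. The theorem for complex matrices is due to
\'Swiderski \cite[Theorem A]{complex}, and we know of no other proof of it. Our purpose is to give a simpler one.

The statement requires two notions. A \emph{generalised eigenvector} associated with $z \in \CC$ is a
non-zero sequence $(u_n : n \in \NN_0)$ such that
\[
	a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1} = z u_n, \quad (n \geq 1).
\]
For $N, n \geq 1$, the \emph{$N$-step transfer matrix}
\[
	X_n(z) = B_{n+N-1}(z) \cdots B_{n+1}(z) B_n(z), \qquad
	B_j(z) =
	\begin{pmatrix}
		0 & 1 \\
		-\frac{a_{j-1}}{a_j} & \frac{z - b_j}{a_j}
	\end{pmatrix},
\]
maps $(u_{n-1}, u_n)^t$ to $(u_{n+N-1}, u_{n+N})^t$.

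\begin{maintheorem} \label{thm:A}
Fix $N \geq 1$, $i \in \{0, 1, \ldots, N-1\}$ and a non-empty compact set $K \subset \CC$. Assume that the
twisted variation is finite, that is,
\begin{equation} \label{eq:var}
	\sum_{n=1}^\infty \sup_{z \in K} \big\| X_{(n+1)N+i}(z) - \overline{X_{nN+i}(z)} \big\| < \infty,
\end{equation}
and that for each $z \in K$
\begin{equation} \label{eq:ell}
	\calX(z) = \lim_{n \to \infty} X_{nN+i}(z)
	\quad \text{exists, is real, and satisfies} \quad
	\big( \tr \calX(z) \big)^2 < 4 \det \calX(z).
\end{equation}
Then for some $c > 1$ the inequalities
\begin{equation} \label{eq:main}
	c^{-1} \big( |u_0|^2 + |u_1|^2 \big) \leq
	|a_{nN+i-1}| \big( |u_{nN+i-1}|^2 + |u_{nN+i}|^2 \big) \leq
	c \big( |u_0|^2 + |u_1|^2 \big)
\end{equation}
hold whenever $z \in K$, $u$ is a generalised eigenvector associated with $z$, and $nN+i \geq 1$.
\end{maintheorem}

This contains \cite[Theorem A]{complex}, where it is also assumed that
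\begin{equation} \label{eq:extra}
	\lim_{n \to \infty} \frac{a_{nN+i-1}}{|a_{nN+i-1}|} = \gamma
	\quad \text{for some } \gamma, \qquad
	\lim_{n \to \infty} \frac{a_{nN+i-1}}{a_{(n+1)N+i-1}} = 1.
\end{equation}
The spectral consequences drawn in \cite[Theorem B]{complex} therefore hold without \eqref{eq:extra} as well.

\begin{maintheorem} \label{thm:B}
Fix $N \geq 1$ and a non-empty compact set $K \subset \CC$.
\begin{enumerate}[(a)]
\item If for some $i$ the conditions \eqref{eq:var} and \eqref{eq:ell} hold and
$\sum_{n \geq 1} |a_{nN+i-1}|^{-1} = \infty$, then $\calA$ is proper and
$K \subset \sigma(A) \setminus \sigmaP(A)$.
\item If \eqref{eq:var} and \eqref{eq:ell} hold for all $i$ and $\sum_{n \geq 0} |a_n|^{-1} < \infty$,
then $\calA$ is improper, $\sigmaEss(A) = \emptyset$ and $\sigma(A) = \sigmaP(\Amax) = \CC$.
\end{enumerate}
\end{maintheorem}

Here is the idea behind our proof of Theorem~\ref{thm:A}. Put $v_n = (u_{nN+i-1}, u_{nN+i})^t$.
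By \eqref{eq:var}, the sequences $(v_n)$ and $(\overline{v_{n+1}})$ obey the same recurrence up to a
summable change of coefficients. So their Wronskian
\[
	W_n = a_{nN+i-1} \det \big( v_n, \overline{v_{n+1}} \big)
\]
varies little. By \eqref{eq:ell}, the two vectors are far from parallel for large $n$, so $|W_n|$ is
comparable to the middle term of \eqref{eq:main}. At an index where this term is largest, the variation of
$W_n$ can be absorbed, and both inequalities follow at once.

The use of a determinant pairing a solution with its shifted conjugate is taken from \cite{complex}.
That article works with the real-valued Tur\'an determinant
\begin{equation} \label{eq:S}
	S_{nN+i} = \Re \Big( \overline{\gamma} \, a_{(n+1)N+i-1} \det \big( v_{n+1}, \overline{v_n} \big) \Big).
\end{equation}
We make three changes, and each removes a part of the original argument.
\begin{enumerate}[(1)]
\item We take the modulus in place of the real part. Non-degeneracy then means only that two vectors are
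linearly independent. The Hermitian forms of \cite[Sections 4 and 5]{complex}, their definiteness, and the
conditions \eqref{eq:extra} used to establish it are no longer needed.
\item We conjugate the later vector and use the earlier weight. The increments are then controlled by
\eqref{eq:var} itself. We need neither renormalised transfer matrices nor the rules for the twisted variation
of products and inverses \cite[Proposition 2.2]{complex}.
\item We estimate at a maximum over a finite range. This replaces the convergence theorem for Tur\'an
determinants \cite[Theorem 5.4]{complex}, with its analysis of signs and of an infinite product.
\end{enumerate}
The two auxiliary devices are classical. The linear independence comes from the standard relation between
coneigenvectors of a matrix $X$ and non-negative eigenvalues of $\overline{X} X$, see
\cite[Section 4.6]{HornJohnson}. Absorbing a small tail of a series is a familiar step in asymptotic integration.

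Section~\ref{sec:2} sets up the notation. Non-degeneracy is shown in Section~\ref{sec:3}, and
Section~\ref{sec:4} contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. In Section~\ref{sec:5} we
apply the same argument to transfer matrices which do not converge.

\subsection*{Notation}
We write $\NN_0 = \{0, 1, 2, \ldots\}$. Vectors carry the Euclidean norm and matrices the operator norm.
A bar means entrywise complex conjugation, which preserves both norms. The symbols $\sigma$, $\sigmaP$ and
$\sigmaEss$ stand for the spectrum, the point spectrum and the essential spectrum, the last one as in
\cite{Beckermann2001}.

\section{Preliminaries} \label{sec:2}

\subsection{Matrices}
For $x, y \in \CC^2$ let $[x, y] = \det(x, y) = x_1 y_2 - x_2 y_1$. Then for every $2 \times 2$ matrix $Y$
\begin{equation} \label{eq:det}
	[Yx, Yy] = (\det Y) \, [x, y], \qquad \big| [x, y] \big| \leq \|x\| \, \|y\|.
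\end{equation}

\subsection{Generalised eigenvectors}
Fix $N$, $i$ and $K$. Given a generalised eigenvector $u$ associated with $z \in K$, we abbreviate
\[
	Y_n = X_{nN+i}(z), \qquad
	p_n = a_{nN+i-1}, \qquad
	v_n = \begin{pmatrix} u_{nN+i-1} \\ u_{nN+i} \end{pmatrix}, \qquad
	h_n = |p_n| \, \|v_n\|^2.
\]
Thus $h_n$ is the middle term of \eqref{eq:main}. Since $\det B_j = a_{j-1}/a_j$, we have
\begin{equation} \label{eq:rec}
	v_{n+1} = Y_n v_n, \qquad p_n = p_{n+1} \det Y_n, \quad (n \geq 1).
\end{equation}
Condition \eqref{eq:var} says that the numbers
\[
	\epsilon_n = \sup_{z \in K} \big\| Y_n - \overline{Y_{n-1}} \big\|, \quad (n \geq 2),
\]
are summable. As $\|Y_n\| \leq \|Y_{n-1}\| + \epsilon_n$, it also implies that
$C = \sup_{n \geq 1} \sup_{z \in K} \|Y_n\|$ is finite.

The following general facts are used for Theorem~\ref{thm:B} only. Part (a) is
\cite[Example 2.7]{Beckermann2001}. For part (b), see the discussion following Definition 2.5 and
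Theorem 2.11(a) in \cite{Beckermann2001}, together with \cite[Theorem 2.1]{Beckermann2004}.

\begin{theorem}[Beckermann; Beckermann \& Castro Smirnova] \label{thm:known}
Let $\calA$ be a complex Jacobi matrix.
\begin{enumerate}[(a)]
\item If $\sum_{n \geq 0} |a_n|^{-1} = \infty$, then $\calA$ is proper.
\item If for one $z \in \CC$ all generalised eigenvectors are square summable, then this is so for every
$z \in \CC$. In that case $\calA$ is improper, $\sigmaEss(A) = \emptyset$ and $\sigma(A) = \CC$.
\end{enumerate}
\end{theorem}

\section{Uniform non-degeneracy} \label{sec:3}
We first check that $v$ and $\overline{Y_n v}$ stay away from being parallel.

\begin{proposition} \label{prop:angle}
Assume \eqref{eq:var} and \eqref{eq:ell}. There are $\delta > 0$ and $M \geq 1$ such that
$\sum_{j > M} \epsilon_j \leq \delta$ and
\[
	\big| \big[ v, \overline{Y_n v} \big] \big| \geq 2 \delta \|v\|^2,
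	\quad (n \geq M,\ z \in K,\ v \in \CC^2).
\]
\end{proposition}
\begin{proof}
For a $2 \times 2$ matrix $Y$ let
\[
	\rho(Y) = \min_{\|v\| = 1} \big| \big[ v, \overline{Y v} \big] \big|.
\]
By \eqref{eq:det}, $|\rho(Y) - \rho(Y')| \leq \|Y - Y'\|$, and replacing $v$ by $\overline{v}$ shows that
$\rho(\overline{Y}) = \rho(Y)$. Hence $|\rho(Y_n) - \rho(Y_{n-1})| \leq \epsilon_n$. So the convergence of
$\rho(Y_n)$ to $\rho(\calX(z))$ is uniform on $K$, and the limit is continuous.

Suppose that $\rho(X) = 0$, where $X = \calX(z)$ and $z \in K$. Then $\overline{X v} = \lambda v$ for some
$v \neq 0$ and $\lambda \in \CC$, whence
\begin{equation} \label{eq:con}
	\overline{X} X v = \overline{\lambda} \, \overline{X v} = |\lambda|^2 v.
\end{equation}
This is impossible: by \eqref{eq:ell}, $\overline{X} X = X^2$ and $X$ has no real eigenvalue, so $X^2$ has
no eigenvalue in $[0, \infty)$.

Consequently, $\delta = \frac{1}{3} \min_{z \in K} \rho(\calX(z))$ is positive. Choose $M$ with
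$\sum_{j > M} \epsilon_j \leq \delta$. Then for $n \geq M$ we have
$\rho(Y_n) \geq 3 \delta - \sum_{j > n} \epsilon_j \geq 2 \delta$.
\end{proof}

\section{Shifted Tur\'an determinants} \label{sec:4}
Recall that $W_n = p_n [v_n, \overline{v_{n+1}}]$.

\begin{lemma} \label{lem:step}
For $n \geq 2$ one has $|W_n - W_{n-1}| \leq \epsilon_n h_n$.
\end{lemma}
\begin{proof}
By \eqref{eq:rec} and \eqref{eq:det},
$W_{n-1} = p_n (\det Y_{n-1}) [v_{n-1}, \overline{v_n}] = p_n [v_n, Y_{n-1} \overline{v_n}]$. Therefore,
\[
	W_n - W_{n-1} = p_n \big[ v_n, \big( \overline{Y_n} - Y_{n-1} \big) \overline{v_n} \big],
\]
and it remains to use the inequality in \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\delta$ and $M$ from Proposition~\ref{prop:angle}. Given $z$, $u$ and $n \geq M$, let $h_m$ be the
largest of $h_M, \ldots, h_n$. For any $k \in \{M, \ldots, n\}$, Proposition~\ref{prop:angle},
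Lemma~\ref{lem:step} and \eqref{eq:det} give, in turn,
\[
	2 \delta h_m \leq |W_m| \leq |W_k| + \sum_{j=M+1}^{n} \epsilon_j h_j \leq C h_k + \delta h_m.
\]
Thus $h_m \leq (C/\delta) h_k$. Taking $k = n$ and $k = M$ we obtain
\begin{equation} \label{eq:tail}
	\frac{\delta}{C} \, h_M \leq h_n \leq \frac{C}{\delta} \, h_M, \quad (n \geq M).
\end{equation}
For the finitely many $n \leq M$, the bounds \eqref{eq:main} hold because
$v_n = B_{nN+i-1}(z) \cdots B_1(z) (u_0, u_1)^t$ and each $B_j$ is bounded on $K$ together with its inverse.
By \eqref{eq:tail} they extend to all $n$.
\end{proof}

The deduction of Theorem~\ref{thm:B} follows \cite[Section 3]{complex}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) Theorem~\ref{thm:known}(a) shows that $\calA$ is proper. Let $z \in K$. By the lower bound in
\eqref{eq:main}, no generalised eigenvector associated with $z$ is square summable. Every non-zero solution
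of $(\calA - z) u = 0$, and every solution of $(\calA - z) u = (1, 0, 0, \ldots)^t$, is such a generalised
eigenvector. Hence $A - z$ is injective but not surjective.

(b) Let $z \in K$. By the upper bound in \eqref{eq:main}, used for all $i$, every generalised eigenvector
associated with $z$ satisfies $|u_n|^2 = O(|a_n|^{-1})$. So Theorem~\ref{thm:known}(b) applies. In particular,
for any $z \in \CC$ the generalised eigenvector with $u_0 = 1$ and $u_1 = (z - b_0)/a_0$ is square summable,
and thus it is an eigenvector of $\Amax$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:step} is a time-reversed relative of \cite[Proposition 5.2 and Lemma 5.3]{complex}. Indeed,
\eqref{eq:S} reads $S_{nN+i} = \Re(\overline{\gamma} D_n)$ with $D_n = p_{n+1} [v_{n+1}, \overline{v_n}]$,
and the same computation yields
\[
	D_n - D_{n-1} = p_n \Big[ v_n, \Big( Y_n^{-1} - \overline{Y_{n-1}^{-1}} \Big) \overline{v_n} \Big].
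\]
This recovers \cite[Theorem 5.4]{complex}, which we did not need. Its hypotheses imply that $(Y_n^{-1})$ has
finite twisted variation on $K$, and that $|S_{(n-1)N+i}| \geq c' h_n$ for large $n$ and a constant $c' > 0$.
So for large $n$ the ratios $S_{nN+i} / S_{(n-1)N+i}$ differ from $1$ by at most a summable sequence
independent of $z$ and $u$. Hence $S_{nN+i}$ tends to a continuous function without zeros, uniformly for
$z \in K$ and $(u_0, u_1)$ in compact subsets of $\CC^2 \setminus \{0\}$.
\end{remark}

\section{Applications} \label{sec:5}
Asymptotically periodic, periodically modulated and blended matrices are treated in
\cite[Section 6]{complex}. Here we record an extension which our proof gives without further work.
Since $\|Y_{n+2} - Y_n\| \leq \epsilon_{n+2} + \epsilon_{n+1}$, condition \eqref{eq:var} alone guarantees
that the limit
\[
	\calX_{\mathrm{even}}(z) = \lim_{n \to \infty} X_{2nN+i}(z)
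\]
exists on $K$. It need not be real.

\begin{corollary} \label{cor:ext}
Theorems~\ref{thm:A} and~\ref{thm:B} remain true if \eqref{eq:ell} is replaced by the condition that
$\overline{\calX_{\mathrm{even}}(z)} \calX_{\mathrm{even}}(z)$ has no eigenvalue in $[0, \infty)$ for any
$z \in K$.
\end{corollary}
\begin{proof}
Condition \eqref{eq:ell} was used only in Proposition~\ref{prop:angle}, to show that the uniform limit of
$\rho(Y_n)$ has no zeros. This limit equals $\rho(\calX_{\mathrm{even}}(z))$, which is positive by
\eqref{eq:con} applied to $X = \calX_{\mathrm{even}}(z)$.
\end{proof}

\begin{example}
Let $q \geq 1$, $\kappa > 0$ and $\beta \in \CC$ satisfy $q |\beta|^2 < 4$. Put
\[
	a_n = q^n (n+1)^\kappa, \qquad
	b_{2n} = \beta a_{2n}, \qquad
	b_{2n+1} = \overline{\beta} a_{2n+1}.
\]
Take $N = 1$, $i = 0$ and a non-empty compact $K \subset \RR$. The sequences $(a_{n-1}/a_n)$ and $(1/a_n)$
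are monotone and bounded, so \eqref{eq:var} holds. Moreover,
\[
	\calX_{\mathrm{even}} =
	\begin{pmatrix}
		0 & 1 \\
		-1/q & -\beta
	\end{pmatrix}, \qquad
	\det \big( t - \overline{\calX_{\mathrm{even}}} \calX_{\mathrm{even}} \big) =
	\Big( t - \frac{1}{q} \Big)^2 + \Big( \frac{4}{q} - |\beta|^2 \Big) t,
\]
and the last expression is positive for $t \geq 0$. Hence Corollary~\ref{cor:ext} gives \eqref{eq:main}.
If $q = 1$ and $\kappa \leq 1$, then $\calA$ is proper and $\RR \subset \sigma(A) \setminus \sigmaP(A)$.
In all other cases $\calA$ is improper. Note that for $q > 1$ the second condition in \eqref{eq:extra} fails
for every $N$, and that for $\beta \notin \RR$ the matrices $B_n(z)$ do not converge.
\end{example}

\end{document}
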